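\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{tm}{Theorem}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Sb}{\overline{\mathcal{S}}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\title{An adjunction inequality for Khovanov lasagna fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a four-manifold contains a genus \(g\) surface of
self-intersection greater than \(Cg\), for a universal constant \(C\),
then the empty filling vanishes in its Khovanov skein lasagna module with
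one-dimensional inputs. In characteristic \(p\), the argument produces a
knot in \(S^1\times S^2\) which is slice in a rational homology
\(B^2\times S^2\) but has Rasmussen invariant \(2\).
\end{abstract}

\maketitle

\section{Introduction}

Morrison, Walker, and Wedrich \cite{MWW} used the cobordism maps of
Khovanov homology to associate a \emph{skein lasagna module} to a smooth
oriented four-manifold \(X\). It is spanned by \emph{fillings}: surfaces
in the complement of some input balls, whose boundary links are labeled
by Khovanov homology classes. Ren, Sullivan, Wedrich, Willis, and Zhang
\cite{RSWWZ} later defined a variant \(\Sb(X)\) over \(\Q\), in which the
inputs are four-dimensional \(1\)-handlebodies. The labels then lie in the
homology theory for links in \(M_r=\#^r S^1\times S^2\) due to Rozansky
\cite{Roz} and Willis \cite{Willis}.

Sullivan and Zhang \cite{SZ} and Ren and Willis \cite{RW} proved that the
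lasagna module of \(S^2\times S^2\) is zero, and it is shown in \cite{RW}
that any sphere of positive self-intersection forces the same conclusion.
In gauge theory, the corresponding statement is the first case of the
adjunction inequality, which bounds the self-intersection of a surface
linearly in its genus. This raises the question of whether lasagna
fillings see such a bound. Montague and Sullivan \cite{MS} have given
handle attachment formulas for \(\Sb\) and applied them to
\(\Sigma_g\times D^2\). We prove a linear bound in every genus:

\begin{tm}\label{Tm:Adj}
There is a constant \(C\) with the following property. Let
\(\Sigma\subset X\) be a smoothly embedded, closed, connected, oriented
surface of genus \(g\) with \(\Sigma\cdot\Sigma>Cg\). Then every filling
disjoint from \(\Sigma\) is zero in \(\Sb(X)\). In particular, the empty
filling is zero.
\end{tm}

\noindent This applies, for example, to \(S^2\times\Sigma_g\), which for
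\(g>0\) contains no sphere of positive self-intersection.

The proof uses the fact that a certain curve is null-homologous, and over
a field of characteristic \(p\) it only needs the curve to be
null-homologous mod \(p\). This bears on a second question, namely whether
Rasmussen's genus bound \cite{khg} persists when the four-manifold is
replaced by one with the same rational homology. For a null-homologous
knot \(J\subset S^1\times S^2\), let \(J(n)\subset S^3\) be the result of
replacing the surgery circle in a diagram by \(n\) positive full twists.
Manolescu, Marengon, Sarkar, and Willis \cite{MMSW} showed that
\(s(J(n))\) is eventually constant, and that its limit \(s(J)\) is at most
twice the genus of any surface which \(J\) bounds in \(B^2\times S^2\). We
consider the same limit for the invariant \(s^{\F}\) defined over a field
\(\F\) \cite{MTV,LS}.

\begin{tm}\label{Tm:Rat}
For each prime \(p\) there is a null-homologous knot
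\(J\subset S^1\times S^2\) which bounds a smooth disk in a
\(\Z[1/p]\)-homology \(B^2\times S^2\), but has \(s^{\F_p}(J(n))=2\) for
all \(n\geq0\).
\end{tm}

\noindent The knots \(J(n)\) are twisted Whitehead doubles of the torus
knots \(T(p,pn+1)\). The \(s\)-invariant of twisted doubles was first
studied by Livingston and Naik \cite{LN}, and its dependence on the
characteristic was discovered by Lewark and Zibrowius \cite{LZ}.

Both theorems have limits. We do not compute \(C\), and we do not show
that fillings which meet \(\Sigma\) vanish. Theorem~\ref{Tm:Rat} does not
decide the question about rational homology balls for knots in \(S^3\).

The idea of the proof is as follows. Two antiparallel copies of a framed
knot \(\gamma\subset M_r\) bound an annulus, and we want the dotted annulus
to vanish in homology once the framing is negative enough. The
obstructions form an infinite sequence of classes in a single
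Rozansky--Willis homology group. In Section~\ref{Sec:Proj}, we make a
polynomial ring act on this group so that the common kernel of the
variables is finite-dimensional. Here we follow the method of eigenmaps
for the full twist due to Elias and Hogancamp \cite{EH}, and obtain the
eigenmaps over \(\Z\) from a theorem of Ren \cite{Ren}. In
Section~\ref{Sec:Doubles}, we show that each variable acts on the
obstructions either by zero or by a multiple of a winding number of
\(\gamma\). If the winding numbers vanish, then so do all but finitely many
obstructions.

\section{Projectors}
\label{Sec:Proj}

We work in Bar-Natan's category of crossingless tangles and dotted
cobordisms \cite{BN}, in which a circle evaluates to \(A=\Z[x]/(x^2)\). The
elements \(1\) and \(x\) have \(q\)-degrees \(1\) and \(-1\), and
\(\{d\}\) raises the \(q\)-degree by \(d\). Complexes are bounded above and
finite in each homological degree. Composition of tangles is written as
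juxtaposition, \(I\) is the identity tangle on \(2k\) strands, and
\(\widehat Y\) is the Khovanov complex of the closure of \(Y\). There are
natural isomorphisms of complexes
\begin{equation}\label{Eq:Dual}
\Hom(I,Y)\cong\widehat Y\{-2k\},\qquad
\Hom(Y,I)\cong\widehat Y^{*}\{-2k\}.
\end{equation}
The second sends \(f\) to the coefficient of \(x^{\otimes 2k}\) in
\(\widehat f\).

\subsection{Split complexes}

The \emph{through degree} of a crossingless tangle is the number of its
arcs which join top to bottom. Up to closed circles, the tangles of
through degree zero are the products \(a\bar b\), where \(a\) and \(b\) are
crossingless matchings of \(2k\) points. We call a complex \emph{split} if
it is homotopy equivalent to one built from these.

Let \(\Lambda=\bigoplus\Hom(a,b)\) be Khovanov's arc ring \cite{Kh}. The
tangles \(a\bar b\) correspond to the projective bimodules
\(\Lambda e_a\otimes e_b\Lambda\), and the bar resolution of \(\Lambda\)
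corresponds to a split complex \(P\). This is Rozansky's projector
\cite{Roz}. Its term in degree zero is \(\bigoplus a\bar a\{-k\}\), and the
saddles \(a\bar a\to I\) define an augmentation \(P\to I\), which induces a
homotopy equivalence \(\bar bP\to\bar b\) for every \(b\). The
endomorphisms of \(P\) up to homotopy form the Hochschild cohomology
\(HH^*(\Lambda)\).

A link in \(M_r\) is drawn as an ordinary oriented diagram \(D\) with \(r\)
boxes, each containing the parallel strands which pass through one
\(0\)-framed surgery circle. We assume each box holds an even number of
strands. If \(Y=(Y_1,\dots,Y_r)\) is a list of complexes, we write
\(\br{D;Y}\) for the Khovanov complex of \(D\) with \(Y_i\) placed in the
\(i\)th box, with coefficients in a field \(\F\). By \cite{Roz,Willis}, the
group \(H\br{D;P}\) obtained by putting a projector in every box is an
invariant of the link in \(M_r\), up to a grading shift.

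We also need a smaller complex. Let \(E=\cup\cap\) be the turnback on two
strands, with dots \(x\) and \(x'\) on its upper and lower arcs, and put
\[
W=\Bigl(\cdots\xrightarrow{x-x'}E\{-5\}\xrightarrow{x+x'}E\{-3\}
\xrightarrow{x-x'}E\{-1\}\Bigr),
\]
with the last term in degree zero. This is the periodic resolution of
\(A\) as a bimodule. The shift by two places is an endomorphism \(u\) of
bidegree \((2,4)\); up to sign, it is the Hochschild class of the
deformation \(x^2=\epsilon\). Let \(Q\) consist of \(k\) copies of \(W\)
side by side, with shifts \(u_1,\dots,u_k\). If \(a\) is the matching by
\(k\) unnested cups, then \(Q\) corresponds to a resolution of
\[
S=e_a\Lambda e_a=\Z[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2).
\]
The inclusion \(S\subset\Lambda\) lifts to a map \(\iota\colon Q\to P\),
which in degree zero is the inclusion of \(a\bar a\).

\subsection{Operators from the full twist}

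Let \(T\) be the complex of the positive full twist on \(2k\) strands, and
set
\[
h_j=2(k^2-j^2),\qquad q_j=4k^2+h_j-2(k+j)\qquad(0\leq j\leq k).
\]
We use the following part of \cite[Theorem 2.1]{Ren}. The integral
Khovanov homology of \(T(2k,2k)\) vanishes in bidegrees \((h_j,q)\) with
\(q<q_j\) and \((h_j+1,q)\) with \(q\leq q_j\), and is \(\Z\) in bidegree
\((h_j,q_j)\). For \(j<k\), the saddle
\[
T(2k-2,2k-2)\sqcup U\to T(2k,2k)
\]
between adjacent strands takes \(y\otimes x\) to a generator of this
group, where \(y\) is the generator with the same index \(j\) for
\(T(2k-2,2k-2)\). By the cyclic symmetry of the torus link, any adjacent
pair of strands may be used. In view of (\ref{Eq:Dual}), the dual
generator defines a homogeneous chain map \(\alpha_j\colon T\to I\), unique
up to sign and homotopy.

\begin{lem}\label{Lem:Eigen}
If \(c\) is a crossingless tangle of through degree at most \(2j\), then
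\(\Cone(\alpha_j)\,c\) is homotopy equivalent to a bounded complex of
tangles of through degree less than \(2j\).
\end{lem}

\begin{proof}
We may assume \(c\) has through degree exactly \(2j\). The map
\(\alpha_k\) is the projection of \(T\) onto its oriented resolution, and
all other resolutions have smaller through degree. This settles the case
\(j=k\).

If \(j<k\), write \(c=\cup_i\,c'\), where \(\cup_i\) is a single cup.
Reidemeister moves give \(T\cup_i\simeq\cup_iT'\) up to a shift, where
\(T'\) is the full twist on \(2k-2\) strands. Since
\(\Hom(\cup_iT',\cup_i)\cong\Hom(T',I)\otimes A\), we have
\[
\alpha_j\cup_i\simeq\cup_i\beta+x\cup_i\beta'
\]
for some \(\beta,\beta'\colon T'\to I\), where \(x\) is a dot on the cup.
Evaluate the functional \(\alpha_j\) on the image of \(y\otimes x\) under
the saddle \(\cup_i\cap_i\to I\). The term \(\beta'\) contributes nothing,
because \(x^2=0\), so the functional \(\beta\) takes the value \(\pm1\) on
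\(y\). Thus \(\pm\beta\) is the map \(\alpha_j'\) associated to \(T'\). The
functional \(\beta'\) is supported in \(q\)-degree two less than \(y\), so
it is null-homotopic by the vanishing statement above. It follows that
\(\Cone(\alpha_j)\cup_i\simeq\cup_i\Cone(\alpha'_j)\), and we conclude by
induction on \(k\).
\end{proof}

Taking \(j=0\), we find that \(\Cone(\alpha_0)\) annihilates each tangle
\(a\bar b\). Being bounded, it annihilates every split complex \(Y\), so
\(\alpha_0\colon TY\to Y\) is a homotopy equivalence. We can therefore
define
\[
\nu_j=\alpha_j\alpha_0^{-1}\colon Y\to Y\qquad(1\leq j\leq k).
\]
This map has bidegree \((h_0-h_j,q_0-q_j)=(2j^2,2j^2+2j)\). Up to homotopy
it commutes with all maps of split complexes, and in particular with the
other \(\nu_i\). If \(D\) is a diagram in \(M_r\), each box contributes its
own operators \(\nu_j\) on \(H\br{D;P}\).

\begin{lem}\label{Lem:Socle}
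The common kernel of all the operators \(\nu_j\) on \(H\br{D;P}\) is
finite-dimensional.
\end{lem}

\begin{proof}
Let \(R\) be the polynomial ring over \(\F\) on these operators. For a list
\(Y\) of split complexes, let \(V(Y)\) be the graded dual of
\(H\br{D;Y}\). This is a graded \(R\)-module which is bounded below, and
the variables have positive degree. It is enough to show that \(V(P)\) is
finitely generated.

Suppose \(Y'\) is obtained by multiplying one entry of \(Y\) by
\(\Cone(\alpha_j)\). The exact sequence of the cone embeds
\(V(Y)/\nu_jV(Y)\) in \(V(Y')\). If \(V(Y')\) is finitely generated, then
so is this submodule, and by the graded Nakayama lemma, so is \(V(Y)\). We
may thus replace each \(P\) by \(KP\), where
\[
K=\Cone(\alpha_1)\Cone(\alpha_2)\cdots\Cone(\alpha_k).
\]
Applying Lemma~\ref{Lem:Eigen} to the factors from right to left shows
that \(K\) is homotopy equivalent to a bounded complex of tangles
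\(a\bar b\). Hence \(KP\simeq K\), and \(V(KP)\) is finite-dimensional.
\end{proof}

\begin{lem}\label{Lem:Nu}
On \(Q\), we have \(\nu_1\simeq c(u_1+\dots+u_k)\) for some integer \(c\).
\end{lem}

\begin{proof}
Grade \(\Lambda\) so that a saddle has degree \(1\) and a dot has degree
\(2\). The action of \(\nu_1\) on \(P\) is a class in \(HH^2(\Lambda)\),
which defines a graded deformation of \(\Lambda\) over
\(\Z[\epsilon]/(\epsilon^2)\) with \(\deg\epsilon=4\). Since \(\nu_1\)
commutes with \(\iota\), its action on \(Q\) is the class of the induced
deformation of \(S\). For degree reasons, this has the form
\[
x_i^2=c_i\epsilon,\qquad[x_i,x_l]=c_{il}\epsilon .
\]
From \(0=[x_i^2,x_l]=2c_{il}\epsilon x_i\) we get \(c_{il}=0\). Now let
\(f\colon a\to b\) be the saddle between cups \(i\) and \(i+1\), and let
\(f'\) be its reverse. The relations \(f'f=x_i+x_{i+1}\) and
\(f(x_i-x_{i+1})=0\) have degree less than \(4\), so they still hold after
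deforming. Thus \((x_i+x_{i+1})(x_i-x_{i+1})=0\), which says that
\(c_i=c_{i+1}\).
\end{proof}

\section{Doubled knots}
\label{Sec:Doubles}

Let \(\gamma\subset M_r\) be an oriented framed knot. Choose a diagram for
it with the blackboard framing, which passes through the boxes \(k>0\)
times in all. Replacing \(\gamma\) by two oppositely oriented parallel
copies gives a diagram \(D\) for the boundary of an annulus. We write
\(\sigma^m\) for the complex of \(m\) half twists on two oppositely
oriented strands, where \(m>0\) is even and the crossings are positive.
Inserting it in \(D\) lowers the framing by \(m/2\). It is well known that
\begin{equation}\label{Eq:Twist}
\sigma^m\simeq\Bigl(E\{1\}\xrightarrow{x-x'}E\{3\}\xrightarrow{x+x'}\cdots
\xrightarrow{x-x'}E\{2m-1\}\longrightarrow I\{2m\}\Bigr),
\end{equation}
where the first term has homological degree zero and the last map is the
saddle.

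\begin{dfn}
Let \(\K\) be the complex of two-strand tangles obtained by putting \(P\)
in each box of \(D\) and cutting \(D\) open along an outermost pair of
parallel strands. Let \(D_E\) be the diagram obtained by inserting \(E\) at
the same place.
\end{dfn}

Thus \(\widehat\K=\br{D;P}\). The diagram \(D_E\) bounds a band, so it
represents the unknot in both \(M_r\) and \(S^3\).

\begin{prop}\label{Prop:Main}
Suppose \([\gamma]=0\) in \(H_1(M_r;\F)\). Then for all sufficiently large
even \(m\), there is a chain map \(\Phi\colon I\to\sigma^m\K\) over \(\F\),
of bidegree \((0,0)\), such that \(\Phi\cup\colon\cup\to\sigma^m\K\cup\) is
a homotopy equivalence.
\end{prop}

Before giving the proof, we recall the filtered theory \(Kh'\) built from
\(\F[x]/(x^2-x)\); see \cite{khg,MTV,LS}. Its associated graded complex is
Khovanov's. It has a basis of canonical generators \(\s_o\) indexed by
orientations. An orientable cobordism \(F\) without closed components
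induces a map of filtered degree \(\chi(F)\), whose leading term is the map
in Khovanov's theory. This map sends \(\s_o\) to a combination, with
nonzero coefficients, of the generators whose orientations are compatible
with \(o\) along \(F\). For a knot, both generators have filtration degree
\(s^\F-1\), and the largest filtration degree of a nonzero class is
\(s^\F+1\).

\begin{proof}
We first examine the diagrams \(D_E\) and \(D\) separately.

\begin{lem}\label{Lem:Unknot}
The augmentation induces an isomorphism \(H\br{D_E;P}\to Kh(D_E)\), and
its composition with \(\iota\) is also an isomorphism. The two dots on
\(E\) act in the same way on \(H\br{D_E;Q}\).
\end{lem}

\begin{proof}
Putting \(a\bar a\) in every box cuts the band into \(k+1\) pieces, and
gives an unlink. Its homology \(N=A^{\otimes(k+1)}\) lies in homological
degree zero, so its Khovanov complex is quasi-isomorphic to \(N\) as a
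complex of modules over the dots at the ends of the pieces. Each strand
meets crossings in pairs, so the dots at the two ends of a piece have the
same action on \(N\). Thus \(\br{D_E;Q}\) is quasi-isomorphic to a chain of
\(k+1\) copies of \(A\), joined by \(k\) copies of the resolution \(W\).
Its homology is \(A\), generated by \(1^{\otimes(k+1)}\), and all the dots
act as \(x\).

The image of this generator in \(Kh(D_E)\) is the class of a disk bounding
the unknot. It is nonzero by the argument of \cite{closed}: the disk gives
a nonzero class in \(Kh'\) of filtration degree at least \(1\), and the
unknot has no homology above that degree. The maps
\[
H\br{D_E;Q}\to H\br{D_E;P}\to Kh(D_E)
\]
commute with \(x\), so their composition is an isomorphism. The middle
group has dimension two, since it is the homology of the unknot in
\(M_r\).
\end{proof}

\begin{lem}\label{Lem:Finite}
The map \(\iota_*\colon H\br{D;Q}\to H\br{D;P}\) vanishes in all
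sufficiently negative homological degrees.
\end{lem}

\begin{proof}
By Lemma~\ref{Lem:Socle}, it suffices to show that every \(\nu_j\) acts as
zero on \(H\br{D;Q}\). As in the previous proof, we may replace
\(\br{D;Q}\) by a complex made of \(k\) copies of \(A\), one for each arc of
\(\gamma\) outside the boxes, joined cyclically by \(k\) copies of \(W\).
Its homology is the Hochschild homology of \(A\), which is also computed by
the complex \(\cdots\to A\{-3\}\to A\{-1\}\). It follows that the grading
\(q-2h\) takes only two values on it, and these differ by \(2\). Since
\(\nu_j\) changes this grading by \(2j-2j^2\), it vanishes for \(j\geq2\).

For \(j=1\), number the \(k\) passages through the boxes in their order
along \(\gamma\). Let \(\delta_i=1\) if the \(i\)th passage runs upward and
\(\delta_i=-1\) otherwise. Before we impose any relations on the dots, the
differential satisfies
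\[
\partial^2=\sum_i\bigl(x_i^2-(x_i')^2\bigr)u_i .
\]
Following Eisenbud \cite{Eis}, replace the copy of \(A\) between passages
\(i\) and \(i+1\) by \(\F[x,\epsilon]/(x^2-\epsilon,\epsilon^2)\), and write
\(\partial=\partial_0+\epsilon\partial_1\) in the basis \(1,x\). The
coefficient of \(\epsilon\) gives
\[
\partial_0\partial_1+\partial_1\partial_0
=\delta_iu_i-\delta_{i+1}u_{i+1}.
\]
Thus all the \(\delta_iu_i\) induce the same operator \(u\) on homology. By
Lemma~\ref{Lem:Nu}, the operator \(\nu_1\) of a given box acts as
\(c\,(\sum\delta_i)\,u\), where the sum runs over the passages through that
box. This sum is a coordinate of \([\gamma]\), so it is zero in \(\F\).
\end{proof}

For \(Y=P\) or \(Q\), let \(C_m(Y)\) be the result of inserting the complex
(\ref{Eq:Twist}) in \(\br{D;Y}\). The last term gives a subcomplex, which
is \(\br{D;Y}\) shifted up by \(m\) in homological degree. Call the
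quotient \(Z_m(Y)\). By Lemma~\ref{Lem:Unknot}, the generator \(1\) of
\(H\br{D_E;Q}\{1\}\) is killed by \(x-x'\), so it extends to a class
\(z\in H^{0,2}(Z_m(Q))\). The connecting homomorphism sends \(z\) to an
element of \(H^{1-m}\br{D;Q}\), and for large \(m\) this element is killed
by \(\iota_*\). Hence \(\iota_*z\) lifts to \(H^{0,2}(C_m(P))\). By
(\ref{Eq:Dual}), the lift is a map \(\Phi\colon I\to\sigma^m\K\) of
bidegree \((0,0)\) whose projection to \(E\K\{1\}\) is not null-homotopic.

We can view \(\K\cup\) and \(\cap\K\) as complexes of free \(A\)-modules.
They are bounded above and have homology \(A\), so \(\K\cup\simeq\cup\) and
\(\cap\K\simeq\cap\). The projection of \(\Phi\) is therefore a nonzero
multiple of the saddle \(I\to E\{1\}\). This remains nonzero when we attach
a cup, so \(\Phi\cup\) is not null-homotopic. But
\(\sigma^m\K\cup\simeq\cup\), and a nonzero endomorphism of \(\cup\) of
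degree zero is invertible.
\end{proof}

The advantage of this formulation is that it passes to connected sums. The
closure of \(\sigma^l(\sigma^m\K)^g\) is the complex of the doubled knot
\(\#^g\gamma\subset M_{rg}\), with its framing lowered by \((l+mg)/2\).

\begin{cor}\label{Cor:Annulus}
Let \(\gamma\) and \(m\) be as in Proposition~\ref{Prop:Main}. Let
\(g\geq0\), let \(l\geq2\) be even, and put
\(\mathcal L=\sigma^l(\sigma^m\K)^g\). Then the saddle map
\[
A\cong H\bigl(\widehat{\mathcal LE}\bigr)\longrightarrow
H\bigl(\widehat{\mathcal L}\bigr)
\]
sends \(x\) to zero.
\end{cor}

\begin{proof}
The product of \(g\) copies of \(\Phi\) gives a commutative square
\[
\begin{CD}
H\bigl(\widehat{\sigma^lE}\bigr)@>>>H\bigl(\widehat{\sigma^l}\bigr)\\
@VVV @VVV\\
H\bigl(\widehat{\mathcal LE}\bigr)@>>>H\bigl(\widehat{\mathcal L}\bigr).
\end{CD}
\]
The left arrow is an isomorphism, because \(\Phi\cup\) is a homotopy
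equivalence. The top arrow takes \(x\) to a class of \(q\)-degree \(-2\),
and by (\ref{Eq:Twist}) the closure of \(\sigma^l\) has no homology in
negative \(q\)-degrees.
\end{proof}

Both theorems follow from this corollary.

\begin{proof}[Proof of Theorem~\ref{Tm:Adj}]
We use the following features of the construction in \cite{RSWWZ}. A link
in the boundary of an input is labeled by an element of the
Rozansky--Willis homology of its mirror image, suitably regraded. The
class of a filling is unchanged if we absorb part of its surface into an
input and apply the corresponding cobordism map to the label. Isotopies
induce graded isomorphisms, while dots and Morse moves away from the boxes
induce the usual maps up to sign. In particular, an unknotted dotted sphere
in a ball may be deleted at the cost of a sign.

Take \(\F=\Q\). Let \(\gamma\subset M_2\) be the attaching circle of the
\(2\)-handle of \(T^2\times D^2\), that is, one of the Borromean rings after
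\(0\)-surgery on the other two. It is null-homologous. Fix \(m\) as in
Proposition~\ref{Prop:Main}, and set \(C=m/2\).

Suppose that \(e=\Sigma\cdot\Sigma>Cg\). A tubular neighborhood of
\(\Sigma\), which we choose disjoint from the given filling, consists of a
\(1\)-handlebody \(H\) and a \(2\)-handle. After reversing orientation, the
attaching circle is \(\#^g\gamma\) with framing \(-e\). Add to the filling a
dotted sphere made of two parallel copies of the core of the \(2\)-handle,
together with the annulus between their boundaries, pushed into \(H\). This
sphere bounds a three-ball, so the class of the filling changes at most by
a sign.

Now absorb the dotted annulus into the input \(H\). The annulus consists of
a dotted birth, an isotopy, and a saddle, so the resulting label is a
multiple of the image of \(x\) under the map of
Corollary~\ref{Cor:Annulus}, with \(l=2e-mg\). This label is zero.
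\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tm:Rat}]
Take \(\F=\F_p\), and let \(\gamma\subset S^1\times S^2\) be the closure of
the braid \(\sigma_1\cdots\sigma_{p-1}\). Lower its framing until
Corollary~\ref{Cor:Annulus} applies with \(g=1\). Call this framing \(f\),
and the doubled link \(L\). We let \(J\) be the positively clasped
Whitehead double of \(\gamma\) with framing \(f-1\).

Let \(B\) be the result of attaching a \(2\)-handle to \(S^1\times B^3\)
along \(\gamma\) with framing \(f-1\). It is acyclic over \(\Z[1/p]\), so
its double is a \(\Z[1/p]\)-homology sphere. Removing one copy of
\(S^1\times B^3\) from the double leaves a \(\Z[1/p]\)-homology
\(B^2\times S^2\) which contains the \(2\)-handle. The knot \(J\) is
unknotted in the boundary of this handle, so it bounds a disk there.

It remains to compute \(s^\F(J(n))\). Since \(\alpha_0^n\colon T^nP\to P\)
is a homogeneous homotopy equivalence, Corollary~\ref{Cor:Annulus} still
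holds if we insert \(n\) full twists next to the box. We now apply the
augmentation \(P\to I\). Lemma~\ref{Lem:Unknot} applies to the twisted
diagram, and shows that the saddle map \(Kh(U)\to Kh(L(n))\) in \(S^3\)
sends \(x\) to zero.

In the filtered theory, \(x\) is a canonical generator of \(Kh'(U)\), so
the same saddle takes it to a cycle representing a nonzero multiple of some
\(\s_o\in Kh'(L(n))\). This cycle has filtration degree at least \(-2\),
and we have just seen that its component in degree \(-2\) is a boundary in
the Khovanov complex. Hence \(\s_o\) has filtration degree at least \(0\).

The positive Whitehead double of the \(-1\)-framed unknot is the
right-handed trefoil \(T(2,3)\). Joining its two parallel strands to those
of \(L(n)\) gives a connected orientable cobordism
\[
L(n)\sqcup T(2,3)\to J(n)
\]
of Euler characteristic \(-2\), over which \(o\) extends. Choose
\(v\in Kh'(T(2,3))\) of filtration degree \(3\). The two canonical
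generators of the trefoil have degree \(1\), so both occur in \(v\) with
nonzero coefficient. The cobordism therefore sends \(\s_o\otimes v\) to a
nonzero multiple of a canonical generator for \(J(n)\), and
\[
s^\F(J(n))-1\geq0+3-2 .
\]
Since \(J(n)\) bounds a surface of genus one, \(s^\F(J(n))=2\).
\end{proof}

\end{document}
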